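\documentclass[aps,prb,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\overline{#1}}

\begin{document}

\title{Gauge invariant Green function of massless Dirac fermions at order $1/N^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the $1/N^2$ correction to the anomalous dimension of the fermion propagator with a
straight Wilson line in massless $QED$ with $N$ four-component flavors, in any space-time
dimension $2<d<4$. In $QED_{2+1}$ the result is
$\eta=-32/(3\pi^2N)-16(21\pi^2-160)/(9\pi^4N^2)$.
The new two-loop vertex contribution reduces to an elementary average over a sphere.
Near $d=4$ our formula reproduces known multi-loop terms in the anomalous dimension of the
heavy-light current and extends them to all loops. To the same order we treat polygonal
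contours and smooth Dirac dressings. Corners only lower the exponent, whereas an anisotropic
dressing can make it positive.
\end{abstract}
\maketitle

\section{Introduction}

Massless Dirac fermions coupled to an abelian gauge field in two spatial dimensions form one
of the simplest critical states without quasiparticles. This theory, $QED_{2+1}$, has been
used to describe algebraic spin liquids \cite{RW} and phase-disordered $d$-wave
superconductors \cite{FT}. Its ordinary fermion propagator depends on the gauge, so a
meaningful single-fermion exponent has to be extracted from an amplitude such as
\be
G^{|}(x,y)=\Big\langle\Psi(x)\exp\Big(i\int_x^yA_\mu dz_\mu\Big)\bar\Psi(y)\Big\rangle
\propto\frac{\hat x-\hat y}{|x-y|^{d+\eta}} .
\label{G}
\ee
Here the integral runs along a straight segment, $d$ is the dimension of space-time, and
$\hat x=\gamma_\mu x_\mu$. A non-universal factor, exponential in the length of the segment,
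has been removed. Equivalently, $(d-1+\eta)/2$ is the scaling dimension of the fermion on
which a Wilson line ends.

A Luttinger-like, positive $\eta$ was originally expected. Khveshchenko \cite{K} found
instead that for $N$ four-component flavors in $d=3$
\be
\eta=-\frac{32}{3\pi^2N}+O(N^{-2}) .
\label{LO}
\ee
He left open what happens beyond the first order in $1/N$, and whether another contour or
phase factor can yield an amplitude that decays faster than the free propagator.

The negative exponent was examined further in Refs.~\cite{K2,GKR}, and other dressings were
considered in Refs.~\cite{K2,MRS}. The function (\ref{G}) is also the correlator of
heavy-light currents in the heavy quark effective theory (HQET). In that setting the $1/N$
term was summed to all loops by Broadhurst and Grozin \cite{BG}, which amounts to knowing it
for every $d$. The expansion about $d=4$ has since reached four loops
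\cite{twoloop,CG,Grozin}. For Wilson lines with no fermion attached, the abelian $1/N^2$
terms are known \cite{GHKM}. More recently, end points of Wilson lines were studied at order
$1/N$ in the bosonic version of $QED_{2+1}$ \cite{IN,MOS}. To our knowledge, the $1/N^2$ term
in Eq.~(\ref{LO}) has not been obtained before.

In this paper we find that term in closed form for all $2<d<4$, see Eqs.~(\ref{main}) and
(\ref{main3}), and extend the result to other phase factors. We take two quantities from the
literature: the normalization of the photon propagator \cite{GTK} and the Landau gauge
fermion exponent \cite{Gracey,CDGM}. Everything that involves the phase factor is derived
below. All statements are understood order by order in $1/N$.

Section II reduces the problem to that of a fermion in a classical field, and Section III
computes this field. Section IV extracts the logarithms which the field generates at the end
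points. The exponent is assembled and tested in Section V. Section VI deals with other
contours and dressings, and Section VII discusses the results.

\section{Functional integral representation}

We use the Euclidean theory with a non-compact gauge field,
\be
{\cal L}=\sum_{f=1}^N\bar\Psi_f(\hat\partial-i\hat A)\Psi_f+\frac{1}{4e^2}F_{\mu\nu}^2 ,
\qquad {\rm tr}\,1=4 ,
\ee
regularized in a gauge and rotation invariant way. The scale invariant regime lies below a
momentum $\Lambda$, which is of order $Ne^2$ in $d=3$ and is held fixed as $N\to\infty$.
Non-integer $d$ is understood in the usual sense of dimensional continuation.

Writing $(J,A)=\int d^dz\,J_\mu A_\mu$, we consider the gauge invariant amplitudes
\be
G_J(x,y)=\langle\Psi(x)\,e^{i(J,A)}\,\bar\Psi(y)\rangle ,\qquad
\partial_\mu J_\mu(z)=\delta(z-x)-\delta(z-y) .
\label{GJ}
\ee
The current $J$ may be a unit current along a non-self-intersecting polygonal contour from
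$x$ to $y$. It may also be a dressing of Dirac's type \cite{Dirac},
\be
J(z)=j(z-x)-j(z-y),\qquad j_\mu(z)=\rho\Big(\frac{z}{|z|}\Big)\frac{z_\mu}{\Omega|z|^d} ,
\label{dress}
\ee
where $\Omega$ is the area of the unit sphere and $\rho$ is a smooth real function of unit
mean. In either case $J$ is, near $x$, a superposition of outgoing rays with a weight
$d\rho(n)$ of total mass one, up to a regular term. The same holds for $-J$ near $y$, with
the same weight up to a rotation. For a contour the weight is a single point mass.

Let $L=|x-y|$. The exponent $\eta$ is defined by $G_J\propto L^{1-d}(\Lambda L)^{-\eta}$
under a dilation of the whole configuration, after the term proportional to the length of
the contour is removed from $\ln G_J$. It is therefore enough to find the dependence on
$\ln\Lambda$.

We choose the Landau gauge and integrate out the fermions. Then $G_J$ is the average of
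$G(x,y|A)e^{i(J,A)}$, with $G(\cdot|A)=(\hat\partial-i\hat A)^{-1}$, over a measure whose
action is proportional to $N$. The odd cumulants of $A$ vanish by Furry's theorem, and the
cumulant of order $2k$ is $O(N^{1-2k})$. The functional being averaged does not depend on
$N$, so every term containing a fourth or higher cumulant is $O(N^{-3})$. To our accuracy the
measure is thus Gaussian, with the {\it full} photon propagator $D$ as its covariance. For
pure Wilson lines this observation was used in Ref.~\cite{GHKM}.

In the scaling regime $D$ is fixed up to one number $a$:
\be
D_{\mu\nu}(p)=2^{d-2}\pi^{d/2}\,\Gamma\Big(\frac d2-1\Big)\frac{a}{p^{d-2}}
\Big(\delta_{\mu\nu}-\frac{p_\mu p_\nu}{p^2}\Big),\qquad
D_{\mu\nu}(z)=a\Big[\frac{\delta_{\mu\nu}}{z^2}
-\frac{\partial_\mu\partial_\nu\ln z^2}{2(d-2)}\Big].
\label{D}
\ee
To state the two known inputs we define
\be
u=\frac{(d-2)\,\Gamma(d)}{4N\,\Gamma^3(d/2)\,\Gamma(2-d/2)},\qquad
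\Theta=\psi'(d/2)-\frac{\pi^2}{6},
\label{u}
\ee
where $\psi'$ is the trigamma function. In $d=3$ one has $u=4/(\pi^2N)$ and
$\Theta=\pi^2/3-4$.

The first input is the $1/N$ correction to the polarization operator. By Furry's theorem it
equals the correction to the flavor current correlator, which is given by Eqs.~(1.5) and
(1.7) of Ref.~\cite{GTK}. (Their $N$ is four times ours; see also their Eqs.~(2.8) and
(4.2).) It yields
\be
a=u+\Big[\frac32\Theta+\frac{4(d-1)}{d^2}\Big]u^2+O(N^{-3}) .
\label{a}
\ee
The second input is the exponent of the ordinary propagator in the Landau gauge, due to
Gracey \cite{Gracey}. Eqs.~(24)--(28) of Ref.~\cite{CDGM} read, in our notation,
\be
\eta_L=\frac{(d-1)(d-4)}{d(d-2)}\Big(u+\frac32\Theta u^2\Big)
+\frac{2(d-1)(d-6)}{d^3}u^2+O(N^{-3}) .
\label{etaL}
\ee
In $d=3$ this is $\eta_L=-\frac23a+\frac4{27}a^2+O(N^{-3})$.

Completing the square in the Gaussian average $\langle\dots\rangle_D$, we obtain
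\be
G_J=e^{-\frac12(J,DJ)}\,\langle G(x,y|A+iB)\rangle_D+O(N^{-3})
=e^{-\frac12(J,DJ)}\,(F_0+F_1+F_2)+O(N^{-3}) .
\label{shift}
\ee
Here $B=DJ=O(1/N)$ is a classical field, and $F_k$ is the term of order $B^k$. The Dirac
operator has become $\hat\partial-i\hat A+\hat B$. The term $F_0$ is the Landau gauge
propagator, which is proportional to $\Lambda^{-\eta_L}$.

\section{Classical field of the phase factor}

Put $x=0$ and write $z=rm$ with $|m|=1$. We denote the gradient on the unit sphere by
$\nabla$ and the normalized average over $m$ by an overbar.

Consider a single ray in the direction $n$, and let $\theta$ be the angle between $m$ and
$n$. The second term of $D_{\mu\nu}(z)$ is a total derivative along the ray, and we find
\be
\int_0^\infty ds\,D_{\mu\nu}(z-sn)n_\nu
=\frac ar\Big[\frac{\pi-\theta}{\sin\theta}\,n_\mu-\frac{m_\mu}{d-2}\Big]
=\frac ar\Big[k(\theta)\,m_\mu+\frac12\nabla_\mu(\pi-\theta)^2\Big],
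\ee
where
\be
k(\theta)=(\pi-\theta)\cot\theta-\frac1{d-2} .
\ee
Near the end point, therefore, $B$ is the sum of a regular term and
\be
b_\mu=\frac ar\,(Um_\mu+v_\mu),\qquad v=\nabla\chi,\qquad
\chi=\frac12\int d\rho(n)\,(\pi-\theta)^2,\qquad U=\int d\rho(n)\,k(\theta).
\label{b}
\ee
On functions of $\theta$ one has $\nabla^2=\partial_\theta^2+(d-2)\cot\theta\,\partial_\theta$.
This gives
\be
\nabla^2\chi=-(d-2)\,U ,
\label{trans}
\ee
which is the condition $\partial_\mu b_\mu=0$. A Laplacian and a rotation generator, applied
to any function, have zero average over the sphere. Hence
\be
\av U=0,\qquad \av{m_\mu v_\nu-m_\nu v_\mu}=0 .
\label{zero}
\ee
The same two moments vanish for the regularized field. The first vanishes by transversality,
and the second by the axial symmetry of the field of each ray.

Next we evaluate the Gaussian factor in Eq.~(\ref{shift}), writing its power-law part as
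$(\Lambda L)^{-\eta_W}$. On a straight segment
$n_\mu n_\nu D_{\mu\nu}(sn)=a(d-1)/[(d-2)s^2]$ for $s\gg1/\Lambda$, so that
\be
\frac12(J,DJ)=\int_0^Lds\,(L-s)\,n_\mu n_\nu D_{\mu\nu}(sn)
={\rm const}\cdot\Lambda L-\frac{d-1}{d-2}\,a\ln(\Lambda L)+O(1) .
\ee
Thus
\be
\eta_W^{|}=-\frac{d-1}{d-2}\,a .
\label{Wline}
\ee

For the smooth dressing (\ref{dress}), the integral $(J,B)$ converges at infinity, where
$J=O(r^{-d})$ and $B=O(r^{-2})$. Its only non-integrable terms are
$j\cdot b=a\rho\,U/(\Omega r^d)$, one at each end point. Hence
\be
\eta_W^{\rho}=a\,\av{\rho\,U} .
\label{Wrho}
\ee

\section{Ultraviolet behavior at the end points}

It remains to find the cutoff dependence of $F_1$ and $F_2$. In the usual diagrammatic
language they contain the one- and two-loop vertex corrections that join the fermion line to
the Wilson line.

We first show that the linear term
\be
F_1=-\int d^dz\,B_\mu(z)V_\mu(z),\qquad
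V_\mu(z)=\langle G(x,z|A)\gamma_\mu G(z,y|A)\rangle_D ,
\ee
generates no new logarithm. By the Ward identity the current is not renormalized. At
separated points $V_\mu$ therefore carries the same factor $\Lambda^{-\eta_L}$ as $F_0$, and
any further divergence must come from the integral over $z$. Away from $x$ and $y$ the
function $V_\mu$ is regular. The field $B$ is locally integrable there, because it grows at
most as the inverse distance to a line, whose codimension is $d-1>1$.

For $z\to x=0$ we use the standard short distance expansion \cite{OPE}. The leading term comes
from subgraphs which contain $0$ and $z$ and have a single external fermion leg. Each extra
leg or derivative costs at least one power of $r$. Up to powers of logarithms,
\be
V_\mu(z)=C_\mu(z)F_0+O(r^{2-d}),\qquad C_\mu=O(r^{1-d}) .
\ee
The remainder gives a convergent integral, and so does the regular part of $B$. The matrix
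$C_\mu$ does not depend on $J$, is rotation covariant, and contains an even number of
$\gamma$-matrices. At any loop order it thus has the form
\be
C_\mu=C_1(r)\,m_\mu+C_2(r)\,[\gamma_\mu,\hat m] .
\ee
By Eq.~(\ref{zero}), the angular average of $b_\mu C_\mu$ vanishes at every $r$, whatever the
functions $C_{1,2}$ are. The same argument applies at $y$. Consequently $F_1$ depends on the
cutoff only through the factor $\Lambda^{-\eta_L}$. At the lowest order this is the familiar
finiteness of the heavy-light vertex in the Landau gauge (see, e.g., Ref.~\cite{BG}).

The quadratic term is already $O(N^{-2})$, so we may set $A=0$ in it. In terms of the free
propagator $S(z)=\hat z/(\Omega r^d)$, which obeys $\hat\partial S=\delta$, it reads
\be
F_2=-\int d^dz\,S(x-z)\hat B(z)\,\Phi(z),\qquad
\Phi(z)=-\int d^dw\,S(z-w)\hat B(w)S(w-y) .
\label{F2}
\ee
When $z$ alone approaches $x$, or $w$ alone approaches $y$, the would-be logarithm vanishes by
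Eq.~(\ref{zero}). The limits in which $z$ alone approaches $y$, or $w$ alone approaches $x$,
are integrable. If $z$ and $w$ lie within a distance $\delta$ of each other and of the
contour, the contribution per unit length scales as $\delta^{d-2}$ and is harmless. A
logarithm can therefore arise only when both points approach the same end.

Take this end to be $x=0$. The function $\Phi$ obeys $\hat\partial\Phi=-\hat B(z)S(z-y)$, and
the leading part of the source is $-\hat b\,S(-y)$. This equation can be solved explicitly.
Extend $\chi$ as a homogeneous function of degree zero, so that
$\hat m\hat v=\hat z\,\hat\partial\chi$. Then
\be
\hat\partial(\hat m\hat v)=(d+2z\cdot\partial)\,\hat\partial\chi-\hat z\,\partial^2\chi
=\frac{(d-2)\hat v-\hat m\nabla^2\chi}{r}=\frac{d-2}{a}\,\hat b ,
\label{key}
\ee
where the last step uses Eq.~(\ref{trans}). No delta functions appear on the rays or at the
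origin, since $\hat m\hat v$ is bounded and these sets have codimension greater than one. The
rest of the source is less singular by one power of $r$. For $1/\Lambda\ll r\ll L$ we thus have
\be
\Phi(z)=-\frac{a}{d-2}\,\hat m\hat v\,S(-y)+{\rm const}+O(r\ln r) .
\label{Phi}
\ee

The other factor in Eq.~(\ref{F2}) is $-S(-z)\hat b=a(U+\hat m\hat v)/(\Omega r^d)$. Its
angular average is zero, so the constant in Eq.~(\ref{Phi}) drops out. The end point
contributes
\be
-\frac{a^2}{d-2}\;\av{(U+\hat m\hat v)\,\hat m\hat v}\;S(-y)\int_{1/\Lambda}^{L}\frac{dr}r .
\label{ang}
\ee
Since $m\cdot v=0$, we have $(\hat m\hat v)^2=-v^2$. By Eq.~(\ref{trans}), the average of
$U\hat m\hat v$ is a combination of the numbers $\av{(\nabla^2\chi)\,\ell_{\mu\nu}\chi}$,
where $\ell_{\mu\nu}=m_\mu\nabla_\nu-m_\nu\nabla_\mu$. These vanish, because $\nabla^2$ is
symmetric and commutes with the antisymmetric operator $\ell_{\mu\nu}$. For rays along a
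single axis, they vanish simply by axial symmetry.

Reading the product in Eq.~(\ref{F2}) from right to left gives the contribution of the end
$y$. It is the same, since Eq.~(\ref{ang}) is even in $b$. Altogether,
\be
F_2=\frac{2a^2}{d-2}\,\av{(\nabla\chi)^2}\,\ln(\Lambda L)\,S(x-y)+\mbox{finite terms} .
\ee

We now substitute these results in Eq.~(\ref{shift}). Through order $N^{-2}$ all the single
and double logarithms combine into a pure power $(\Lambda L)^{-\eta}$, with
\be
\eta=\eta_L+\eta_W-\frac{2a^2}{d-2}\,\av{(\nabla\chi)^2}+O(N^{-3}) .
\label{master}
\ee

\section{Gauge invariant fermion amplitude}

For the straight line $(\nabla\chi)^2=(\pi-\theta)^2$. Put $t=\theta-\pi/2$, so that the
measure on the sphere is proportional to $\cos^{d-2}t\,dt$. The beta integral gives
\be
\av{e^{i\lambda t}}=\frac{\Gamma^2(d/2)}{\Gamma(\frac{d+\lambda}2)\,\Gamma(\frac{d-\lambda}2)},
\qquad\mbox{whence}\qquad \av t=0,\quad \av{t^2}=\frac12\psi'(d/2) .
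\label{t2}
\ee
It follows that $2\,\av{(\nabla\chi)^2}=\pi^2/2+\psi'(d/2)=2\pi^2/3+\Theta$. Inserting this
and Eqs.~(\ref{a}), (\ref{etaL}), (\ref{Wline}) in Eq.~(\ref{master}), we arrive at our main
result,
\be
\boxed{\;\eta=-\frac{4(d-1)}{d(d-2)}\,u-\frac{u^2}{d-2}
\Big[\frac{2\pi^2}3+\frac{7d-6}{d}\,\Theta+\frac{2(d-1)(d^2+6d-12)}{d^3}\Big]+O(N^{-3})\;}
\label{main}
\ee
with $u$ and $\Theta$ defined in Eq.~(\ref{u}). Both terms are negative throughout $2<d<4$.
Indeed, in this range $u>0$, $-1<\Theta<0$ and $(7d-6)/d<11/2<2\pi^2/3$, while the last
fraction is positive.

In $d=3$ the square bracket equals $7\pi^2/3-160/9$. The exponent in $QED_{2+1}$ is therefore
\be
\boxed{\;\eta=-\frac{32}{3\pi^2N}-\frac{16\,(21\pi^2-160)}{9\pi^4N^2}+O(N^{-3})
\approx-\frac{1.081}{N}-\frac{0.863}{N^2}\;}
\label{main3}
\ee
Its first term is the result (\ref{LO}) of Ref.~\cite{K}.

Eq.~(\ref{main}) can be tested at both ends of its range. As $d\to2$ one has
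$u\simeq(d-2)/4N$, so that $\eta\to-1/2N$ and the $N^{-2}$ term disappears. This agrees with
the multiflavor Schwinger model. There the end point becomes the fundamental field of the
$SU(2N)_1$ theory, whose dimension is exactly $\frac12(1-\frac1{2N})$ (cf.\ Ref.~\cite{DLR}).

A much stronger test is available in $d=4-2\epsilon$. There $\eta/2$ must equal the
$\overline{\rm MS}$ anomalous dimension $\gamma_j$ of the abelian heavy-light current at the
fixed point. Writing $\eta/2=f_1(\epsilon)/N+f_2(\epsilon)/N^2$ and expanding
Eq.~(\ref{main}), we obtain
\begin{align}
f_1=&-\frac{9\epsilon}4\Big[1-\frac56\epsilon-\frac{35}{36}\epsilon^2
+\Big(2\zeta_3-\frac{83}{72}\Big)\epsilon^3+\dots\Big],\\
f_2=&-\frac{9\epsilon^2}4\Big[\frac{2\pi^2}3-\frac{23}8
+\Big(11\zeta_3-\frac{14\pi^2}9-\frac{191}{48}\Big)\epsilon
+\Big(\frac{11\pi^4}{60}-\frac{163\zeta_3}6-\frac{4\pi^2}{27}+\frac{1505}{144}\Big)\epsilon^2
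\nonumber\\
&\qquad+\Big(22\zeta_5+\frac{8\pi^2\zeta_3}3-\frac{163\pi^4}{360}-\frac{403\zeta_3}{36}
+\frac{4\pi^2}{27}+\frac{5147}{288}\Big)\epsilon^3+\dots\Big].
\end{align}
In terms of $g=N\alpha/3\pi$, the fixed point condition is $\epsilon=g+h(g)/N+O(N^{-2})$. The
function $h$ is known to all orders \cite{PP}, and its expansion begins
\be
h(g)=\frac{9g^2}4\Big[1-\frac{11}{12}g-\frac{77}{108}g^2
+\Big(\frac{\zeta_3}2+\frac{107}{288}\Big)g^3+\dots\Big].
\ee
Since $\gamma_j$ has no explicit dependence on $\epsilon$, it follows that
\be
\gamma_j=\frac{f_1(g)}N+\frac{f_2(g)+h(g)f_1'(g)}{N^2}+O(N^{-3}) .
\label{allloop}
\ee
The first term is that of Ref.~\cite{BG}. The second determines, for every number of loops
$p$, the coefficient $c_p$ of $N^{p-2}(\alpha/4\pi)^p$. In QCD this coefficient multiplies
$C_F^2(T_Fn_f)^{p-2}$. We find
\begin{align}
c_2&=\frac52-\frac{8\pi^2}3,\qquad
c_3=-\frac23\Big(88\zeta_3-\frac{112\pi^2}9-\frac{235}3\Big),\nonumber\\
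c_4&=\frac{16}{27}\Big(326\zeta_3-\frac{11\pi^4}5+\frac{16\pi^2}9-\frac{206}3\Big),\nonumber\\
c_5&=-\frac{256}{27}\Big(22\zeta_5+\frac{8\pi^2\zeta_3}3-\frac{163\pi^4}{360}
+\frac{571\zeta_3}{72}+\frac{4\pi^2}{27}+\frac{19609}{1152}\Big).
\end{align}
The coefficients $c_2$ and $c_3$, and the three transcendental terms of $c_4$, coincide with
the direct diagrammatic results \cite{twoloop,CG,Grozin} collected in Eq.~(3.3) of
Ref.~\cite{Grozin}.\footnote{We do not count the rational term of $c_4$ as a check. The
transcription of that equation available to us is corrupted in its last lines, and shows the
unreduced fraction $207/3$ in this place.} None of these results entered our derivation. The
coefficients $c_p$ with $p\ge5$ are predictions.

\section{Other contours and dressings}

Eq.~(\ref{master}) also addresses the second question raised in Ref.~\cite{K}. Consider first
a non-self-intersecting polygon with deflection angles $0<\phi_i<\pi$. As shown in
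Section IV, the corners produce no logarithms in $F_1$ or $F_2$, so only $\eta_W$ changes. The
second term of $D_{\mu\nu}(z)$ contributes only through the end points. The first term gives,
in $-\frac12(J,DJ)$, a contribution $a\ln(\Lambda L)$ for each segment. For each corner it gives
\be
-a\cos\phi\int\frac{ds\,ds'}{s^2+s'^2+2ss'\cos\phi}=-a\,\phi\cot\phi\,\ln(\Lambda L)+O(1).
\ee
We recover the usual cusp exponent \cite{Polyakov,GHKM}:
\be
\eta^{\rm polygon}=\eta-a\sum_i(1-\phi_i\cot\phi_i)+O(N^{-3}) ,
\ee
where $\eta$ is given by Eq.~(\ref{main}). Since $\phi\cot\phi<1$, every corner lowers the
exponent. No such contour gives Luttinger-like behavior at this order.

The situation is different for the smooth dressings (\ref{dress}). Let $d=3$, and expand
$\rho=1+\sum_{l\ge1}\rho_l$ in spherical harmonics. Then $U=\sum_{l\ge1}k_l\rho_l$, with
\be
k_l=\frac12\int_0^\pi d\theta\,(\pi-\theta)\cos\theta\,P_l(\cos\theta);\qquad
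k_1=\frac{\pi^2}8,\quad k_2=\frac23,\quad k_4=\frac{16}{45}.
\ee
Eq.~(\ref{trans}) gives $\chi_l=k_l\rho_l/[l(l+1)]$. Eqs.~(\ref{Wrho}) and (\ref{master}) then
yield
\be
\eta^\rho=-\frac23a+\frac4{27}a^2
+\sum_{l\ge1}\av{\rho_l^2}\,\Big[k_l\,a-\frac{2k_l^2}{l(l+1)}\,a^2\Big]+O(N^{-3}) .
\label{rho}
\ee
The isotropic dressing returns the Landau gauge exponent, as was noted in Ref.~\cite{MRS}.
Now take $\rho=5\cos^4\vartheta$, with $\vartheta$ measured from the Euclidean time axis. This
weight is non-negative and preserves spatial rotations, parity and time reflection. It
decomposes as $\rho=1+\frac{20}7P_2+\frac87P_4$, so that $\av{\rho_2^2}=80/49$ and
$\av{\rho_4^2}=64/441$. We obtain
\be
\eta^\rho=\frac{1342}{2835}\,a-(0.0955\ldots)\,a^2+O(N^{-3}) ,
\ee
which is positive at large $N$. This gauge invariant amplitude obeys a power law and decays
faster than the free propagator.

Finally, suppose that the fermion is created on a static impurity of fixed charge $q$. We add
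to the straight segment an infinite line of charge $q$ through $x$ and $y$, and divide by the
expectation value of that line. By translation invariance the cross term in $(J,DJ)$ is
proportional to $L$, so $\eta_W$ is unchanged. The weight at $x$ becomes
$(q+1)\delta_n-q\,\delta_{-n}$, which gives $\partial_\theta\chi=t-\pi(q+\frac12)$.
Eqs.~(\ref{master}) and (\ref{t2}) then yield
\be
\eta^{(q)}=\eta-\frac{2\pi^2u^2}{d-2}\,q(q+1)+O(N^{-3}) .
\ee
In $d=3$ the shift is $-32q(q+1)/(\pi^2N^2)$.

The $q^2$ term provides one more check, which holds directly in $d=3$. A fermion in a
classical Coulomb field of strength $\kappa=\pi aq$ has the dimension
$\frac12+[(d-2)^2/4-\kappa^2]^{1/2}$ \cite{ACKMR}. The term of order $\kappa^2$ in this
expression is $-\pi^2a^2q^2/(d-2)$, in agreement with $\eta^{(q)}/2$.

\section{Discussion}

The power law found in Ref.~\cite{K} persists at the next order in $1/N$, and its exponent
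becomes more negative. The correction is more than a change in the normalization of the
photon propagator. In $d=3$ Eq.~(\ref{master}) reads
$\eta=-\frac83a+[\frac4{27}-(\pi^2-4)]a^2$, and the $a^2$ term is dominated by the new end
point contribution $\pi^2-4$.

For $N=2$, the value relevant to Refs.~\cite{RW,FT}, the truncated series moves from $-0.54$
to $-0.76$. This number is only indicative. We have no bound on the higher terms, and the
expansion does not decide whether the theory remains critical at so small an $N$. At order
$N^{-3}$ one would need the light-by-light cumulant, the radiative correction to $F_2$, the
term cubic in $B$, and the next terms of $a$ and $\eta_L$.

The comparison with smooth dressings clarifies the origin of the negative sign. For a smooth
$\rho$ the contribution (\ref{Wrho}) is non-negative, because $(J,DJ)\ge0$. It grows without
bound as $\rho$ is narrowed to a ray, since $k(\theta)\simeq\pi/\theta$ at small angles. For
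a Wilson line this positive part becomes the length term, which is discarded. What is left is
the negative finite part of $k$ at $\theta=0$, namely $-(d-1)/(d-2)$.

Gauge invariance alone thus does not fix the sign of the exponent. The smooth dressings are
non-local in Euclidean time, and we do not claim that any of them represents the physical
electron. That identification has to come from a microscopic model.

In summary, we have obtained the anomalous dimension of the gauge invariant fermion Green
function through order $1/N^2$, in $QED_{2+1}$ and in all dimensions between two and four.
The same formula fixes an infinite series of terms in the HQET heavy-light anomalous
dimension. It also extends to polygonal contours, charged impurities and smooth Dirac
dressings, some of which have a positive exponent.

\end{document}
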